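# Spectral stability implies nonlinear stability for sharp fronts of diffusion-degenerate systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves the principle of linearized stability for sharp traveling fronts of reaction-diffusion systems in which one diffusivity vanishes with the density. Such fronts have a free boundary, and the systems need not obey a comparison principle. In every space dimension, spectral stability implies nonlinear asymptotic stability of both the front and its free boundary. The convergence is exponential on the line and in periodic channels, and it also holds in the whole space. Conversely, an unstable eigenvalue implies orbital instability. The spectral hypothesis is verified for monotone sharp fronts of cooperative systems, including the degenerate Nagumo front, and it is shown to survive small perturbations that destroy the cooperative structure. The proof rests on a Rellich identity at the degenerate boundary and on maximal regularity in coordinates that follow the level sets of the density.

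## 1. Introduction

We consider planar fronts for systems of the form

$$u_t=\nabla\cdot(D(u,v)\nabla u)+f(u,v),\qquad v_t=\mathbf B\Delta v+h(u,v),\tag{1.1}$$

where $u\ge0$, $v\in\mathbb R^n$ and $(x,y)\in\Sigma=\mathbb R\times\Gamma$. The cross section $\Gamma$ is either a flat torus of dimension $d-1\ge0$ (a *channel*, which is the line when $d=1$) or $\mathbb R^{d-1}$ with $d\ge2$ (the *whole space*). The matrix $\mathbf B$ is constant, symmetric and positive definite, and

$$D(u,v)=u\,a(u,v),\qquad a>0,\qquad f(0,v)=0,\qquad a,f,h\in C^\infty .\tag{1.2}$$

The basic example, with $n=0$, is the diffusion-degenerate Nagumo equation, in which $f(u)=u(1-u)(u-\alpha)$. Systems arise when a population that avoids crowding interacts with nutrients, inhibitors or competitors. Their characteristic waves are *sharp fronts*, for which $u$ vanishes identically ahead of a moving boundary.

For strictly parabolic systems, the passage from spectral to nonlinear stability is classical. It is due to Sattinger [24] and Henry [12] on the line, and to Kapitula [14] in several dimensions; see [7] for recent developments.

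For degenerate diffusion, Leyva and Plaza [18] and Leyva, López Ríos and Plaza [17] began a corresponding program by proving the spectral stability of smooth scalar fronts. The paper [17] points to three further goals: a spectral gap, nonlinear stability, and systems, where scalar methods are unavailable. Folino et al. [11] have since obtained a gap for stationary scalar fronts.

The known nonlinear results concern scalar equations and use the maximum principle. They include [3, 9, 10, 13, 26] for sharp fronts and [5] for smooth ones. For degenerate systems there are existence theorems [20, 22], and Müller and van Saarloos [21] carried out a formal and numerical linear analysis of sharp fronts in a bacterial growth model. We know of no earlier theorem that derives the nonlinear stability of a sharp front of such a system from its spectrum.

The obstacle is that the derivative of the profile jumps at the free boundary, exactly where parabolicity is lost. The main steps in overcoming it are the following.

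- The linearized density is posed only behind the front, with no boundary condition. A Rellich identity gives resolvent estimates up to the degenerate boundary.
- The free boundary then contributes no essential spectrum, so the spectral gap is automatic.
- The two unknowns are measured at different levels of regularity, because $v$ is not smooth across the free boundary. The nonlinear estimates close in these spaces in every dimension.

Several ingredients are borrowed. Level-set coordinates for the porous medium equation come from [6, 16], and the regularity scale for the degenerate elliptic operator from [2]. The linearization uses Alinhac's good unknown [1]. A stability theory for non-degenerate free boundaries was developed in [4].

### 1.1. Main results

Sharp fronts $(\varphi,\psi)(x-ct)$ are defined in Section 2. There, nearby states are described by a perturbation $Z\in X$ and a phase $\gamma$. Spectral stability (Definition 3.1) is a condition on a family of ordinary differential operators $\mathcal L_k$, where $k$ is the transverse wave number.

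**Theorem 1.1 (nonlinear stability).** *Assume (1.2), and let $(\varphi,\psi)$ be a sharp front that is spectrally stable on $\Sigma$. If $\|Z_0\|_X$ is small enough, then (1.1) has a unique global solution whose initial state has coordinates $(Z_0,0)$. At time $t$ it has coordinates $(Z(t),\gamma(t))$, and $\{u>0\}=\{x<s(y,t)\}$ for a function $s$. Moreover:*

1. *In a channel, there are $\omega>0$ and $\gamma_\infty\in\mathbb R$, with $|\gamma_\infty|\le C\|Z_0\|_X$, such that*
$$\|Z(t)\|_X+|\gamma(t)-\gamma_\infty|\le Ce^{-\omega t}\|Z_0\|_X .$$
2. *In the whole space, $\|Z(t)\|_X+\|\gamma(t)\|_{L^2(\Gamma)}\le C\|Z_0\|_X$, and the left side tends to zero as $t\to\infty$. In this case set $\gamma_\infty=0$.*

*In both cases, a constant times the left side bounds*
$$\big\|(u,v)(t)-(\varphi,\psi)(\cdot-ct-\gamma_\infty)\big\|_{L^\infty}+\|s(\cdot,t)-ct-\gamma_\infty\|_{C^1(\Gamma)} .$$

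**Theorem 1.2 (nonlinear instability).** *In a channel, suppose that some $\mathcal L_k$ has an eigenvalue with $\operatorname{Re}\lambda>\max\{0,\lambda_{\rm ess}\}$, where $\lambda_{\rm ess}$ is defined in (3.4). Then there is $\epsilon_1>0$ such that solutions with arbitrarily small $\|Z_0\|_X$ reach $L^\infty$ distance $\epsilon_1$ from the set of translates of the front.*

**Theorem 1.3 (spectrally stable fronts).**

1. *A monotone sharp front of a cooperative system (Assumption 7.1) is spectrally stable on every $\Sigma$.*
2. *Let $(a^\epsilon,f^\epsilon,h^\epsilon)$ be a smooth family satisfying (1.2). Suppose that for $\epsilon=0$ there is a sharp front, spectrally stable on $\Sigma$, whose end states remain equilibria for all $\epsilon$. Then for small $|\epsilon|$ there is a nearby sharp front that is spectrally stable on $\Sigma$.*

For example, suppose that $D(u)/u$ is smooth and positive, $D'>0$, $0<\alpha<1$ and $\int_0^1D(u)u(1-u)(u-\alpha)\,du>0$. For small $\epsilon>0$, the activator-inhibitor system

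$$u_t=\nabla\cdot\big(D(u)e^{\epsilon v}\nabla u\big)+u(1-u)(u-\alpha-\epsilon v),\qquad v_t=\Delta v+u-v\tag{1.3}$$

then has a nonlinearly stable sharp front in any given dimension (Section 7.3).

Some remarks on the scope are needed. The growth rate $f_u(0,v_+)$ ahead of the front plays no role, so bistable and monostable kinetics are treated together. Admissible data may displace and bend the free boundary and change the slope at it, but they place no mass ahead of it. We do not treat smooth degenerate fronts, or diffusivities that vanish at a nonlinear rate. Theorem 1.1 requires strictly stable end states and so excludes the model of [21], although Theorem 1.2 applies to it.

**Plan of the paper.** Section 2 describes the fronts and the coordinates, and Section 3 poses the spectral problem. Sections 4 and 5 contain the linear and nonlinear estimates. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

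**On notation.** A *solution* is a distributional solution that is continuous and bounded on bounded time intervals, with $u\ge0$, $\nabla u\in L^2_{\rm loc}$ and $u_t\in L^1_{\rm loc}$.

The moving coordinate is $\xi$, and $\Sigma_-=\{\xi<0\}$. Fix an integer $N\ge d$ and put $\varrho(\xi)=\tanh\xi$. On $\Sigma$ or $\Sigma_-$ define

$$\mathsf L^p=L^p_\xi(H^N(\Gamma)),\qquad \mathsf H^j=\{g:\nabla^ig\in\mathsf L^2,\ i\le j\},\qquad \mathsf K^j=\{g\in\mathsf H^j:\varrho g\in\mathsf H^{j+1}\}.$$

Equivalently, $g\in\mathsf K^j$ if $g\in\mathsf H^j$ and $\varrho\nabla^{j+1}g\in\mathsf L^2$ on each side of $\xi=0$ separately. No matching condition appears, because $\varrho\nabla^jg$ then has zero trace from both sides. Set

$$X_0=\mathsf H^2(\Sigma_-)\times\mathsf K^0(\Sigma),\qquad X_1=\mathsf K^3(\Sigma_-)\times\mathsf K^2(\Sigma),\qquad X=[X_0,X_1]_{1/2},$$

and write $\|\cdot\|_j$ for the norm of $X_j$. Interpolation, applied to the components and to their products with $\varrho$, gives

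$$\mathsf H^3\times\mathsf H^2\subset X\subset\mathsf K^2\times\mathsf K^1 .\tag{1.4}$$

By the trace theorem [19, Ch. 1], $\mathbb E(I)=H^1(I;X_0)\cap L^2(I;X_1)$ embeds in $C(\bar I;X)$, and the trace map onto $X$ has a bounded right inverse.

## 2. Structure of sharp fronts

### 2.1. Profiles

**Definition 2.1.** A *sharp front* is a solution $(\varphi,\psi)(x-ct)$ of (1.1) with the following properties.

- $\varphi>0$ on $(-\infty,0)$, $\varphi=0$ on $[0,\infty)$, and $\varphi'(0^-)<0$.
- $\varphi$ is continuous, $\psi\in C^2(\mathbb R)$, and both are smooth on each closed half-line.
- The profile converges exponentially, with all derivatives, to $(u_-,v_-)$ at $-\infty$ and to $(0,v_+)$ at $+\infty$, where $u_->0$.

Put $\delta=D(\varphi,\psi)$. The profile equations are

$$(\delta\varphi')'+c\varphi'+f=0\quad(\xi<0),\qquad \mathbf B\psi''+c\psi'+h=0\quad(\xi\in\mathbb R).\tag{2.1}$$

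Letting $\xi\uparrow0$ in the first gives Darcy's law,

$$\delta'(0)=D_u(0,\psi(0))\,\varphi'(0^-)=-c<0 .\tag{2.2}$$

Hence $\delta/\varrho$ is smooth on $(-\infty,0]$ and bounded away from zero, with bounded derivatives. We write $\Phi=(\varphi'|_{\xi<0},\psi')$.

### 2.2. Coordinates near the front

Choose $r>0$ with $\varphi'<0$ on $[-3r,0]$. Let $\chi$ be a cutoff equal to $1$ on $[-r,0]$ and to $0$ for $\xi\le-2r$. Let $\mathcal E$ be an extension from $\Sigma_-$ to $\Sigma$ by higher order reflection in $\xi$, bounded on $\mathsf H^j$ and $\mathsf K^j$ for $j\le3$. For $Z=(w,z)\in X$ define

$$\zeta=-\mathcal E(\chi w/\varphi'),\qquad p=(1-\chi)w,\qquad q=z+\psi'\zeta,\tag{2.3}$$

with $p=0$ for $\xi>0$. Thus $Z=(p,q)-\zeta\Phi$, where first components are taken on $\Sigma_-$.

A *phase* is a function $\gamma(y,t)$ whose Fourier transform in $y$ is supported in $|k|\le1$. Put $\eta=\gamma+\zeta$. The state with *coordinates* $(Z,\gamma)$ at time $t$ is defined by

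$$(u,v)(\xi+ct+\eta,\,y,t)=(U,V)(\xi,y,t),\qquad U=\varphi+p,\quad V=\psi+q.\tag{2.4}$$

For small $\|Z\|_X$ we have $J:=1+\zeta_\xi\ge\frac12$ by (1.4), and $U>0$ on $\Sigma_-$. The free boundary is therefore the graph $s=ct+\eta|_{\xi=0}$.

Near the free boundary, $-w/\varphi'$ is the horizontal displacement of the level sets of $u$. Far behind it, $w$ is the ordinary perturbation.

Among small $Z$, only $Z=0$ describes the front itself when $\gamma=0$. Indeed, $\varphi(\xi-\chi w/\varphi')=\varphi+(1-\chi)w$ gives $w=O(w^2)$ by Taylor's formula. Hence $w=0$, and then $z=0$.

## 3. The spectral stability problem

### 3.1. Perturbation equations

After multiplication by $J$, system (1.1) becomes

$$\begin{aligned}Jp_t-(c+\eta_t)U_\xi&=\nabla\cdot\big(D(U,V)\mathbf A\nabla U\big)+Jf(U,V)&&\text{in }\Sigma_-,\\ Jq_t-(c+\eta_t)V_\xi&=\mathbf B\,\nabla\cdot(\mathbf A\nabla V)+Jh(U,V)&&\text{in }\Sigma,\end{aligned}\tag{3.1}$$

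where

$$\mathbf A=\begin{pmatrix}(1+|\nabla_y\eta|^2)/J&-\nabla_y\eta^\top\\-\nabla_y\eta&J\,\mathbb I\end{pmatrix}.$$

Both $U$ and its flux vanish at $\xi=0$. So every small solution of (3.1) with $Z\in\mathbb E$ yields a solution of (1.1).

Define, with coefficients evaluated on the front,

$$\mathcal L\begin{pmatrix}w\\z\end{pmatrix}=\begin{pmatrix}\nabla\cdot(\delta\nabla w)+\partial_\xi\big(\varphi'(D_uw+D_vz)\big)+cw_\xi+f_uw+f_vz\\ \mathbf B\Delta z+cz_\xi+h_vz+\mathbf 1_{\xi<0}\,h_uw\end{pmatrix}.\tag{3.2}$$

Differentiating (2.1) gives $\mathcal L\Phi=0$. Using (2.1) once more,

$$\mathcal L(\eta\Phi)=\begin{pmatrix}\partial_\xi(\delta\varphi'\eta_\xi)+\delta\varphi'\Delta_y\eta-f\eta_\xi\\ \mathbf B\big(\partial_\xi(\psi'\eta_\xi)+\psi'\Delta_y\eta\big)-h\eta_\xi\end{pmatrix}.$$

Apart from $\eta_t\Phi$, these are exactly the terms containing $\eta$ in the linearization of (3.1). That linearization is therefore $(\partial_t-\mathcal L)((p,q)-\eta\Phi)$, and (3.1) takes the form

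$$(\partial_t-\mathcal L)(Z-\gamma\Phi)=\mathcal N(Z,\gamma).\tag{3.3}$$

Here $\mathcal N$ collects the terms of order at least two. It involves $\gamma$ only through its derivatives.

### 3.2. Spectral stability

The Fourier transform in $y$ reduces $\mathcal L$ to the operators

$$\mathcal L_k=\mathcal L_0-|k|^2\mathcal D,\qquad \mathcal D(w,z)=(\delta w,\mathbf Bz),$$

where $k$ ranges over the wave numbers of $\Gamma$. They act on the spaces $X_j$ with $d=1$.

An *eigenfunction* is a nonzero solution of $\mathcal L_kZ=\lambda Z$ with $w\in H^1(\mathbb R_-)$ and $z\in H^2(\mathbb R)$. No condition is imposed on $w$ at $\xi=0$. By Remark 4.2 below, eigenfunctions lie in $X_1$.

Let $\mathbf M_-$ be the Jacobian of $(f,h)$ at $(u_-,v_-)$, and let $\mathbf M_+=h_v(0,v_+)$. Set

$$\lambda_{\rm ess}=\sup_{\tau\ge0}\ \max\operatorname{Re}\Big[\sigma\big(\mathbf M_--\tau\operatorname{diag}(D(u_-,v_-),\mathbf B)\big)\cup\sigma(\mathbf M_+-\tau\mathbf B)\Big].\tag{3.4}$$

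**Definition 3.1.** The front is *spectrally stable on $\Sigma$* if the following hold.

- **(S1)** $\lambda_{\rm ess}<0$.
- **(S2)** Zero is an algebraically simple eigenvalue of $\mathcal L_0$. There is no other pair $(\lambda,k)$ with $\operatorname{Re}\lambda\ge0$ for which $\lambda$ is an eigenvalue of $\mathcal L_k$.
- **(S3)** In the whole space only: the eigenvalue $\lambda(k)=-\kappa|k|^2+O(|k|^4)$ issuing from zero has $\kappa>0$.

These are the usual hypotheses of the strictly parabolic theory.

## 4. Energy estimates on resolvent equations

### 4.1. The degenerate operator

**Lemma 4.1.** *Let $\mathcal A=\nabla\cdot(\delta\nabla)$. For $\operatorname{Re}\lambda$ large, $\lambda-\mathcal A:\mathsf K^3(\Sigma_-)\to\mathsf H^2(\Sigma_-)$ is invertible, and*
$$|\lambda|\|w\|_{\mathsf H^2}+\|w\|_{\mathsf K^3}\le C\|(\lambda-\mathcal A)w\|_{\mathsf H^2}.$$

*Proof.* Since $\mathcal A$ commutes with $\partial_y$, we may take $N=0$. Unmarked norms and products are those of $L^2(\Sigma_-)$.

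*Step 1: the basic estimate.* Let $g\in H^\infty(\Sigma_-)$ and $e=\int\delta|\nabla g|^2=-\langle\mathcal Ag,g\rangle$. Because $\delta(0)=0$, integration by parts leaves no boundary terms. It yields the Rellich identity

$$\operatorname{Re}\langle\delta'g_\xi,\mathcal Ag\rangle=\tfrac12\|\delta'\nabla g\|^2+\tfrac12\int\delta\delta''\big(|\nabla_yg|^2-|g_\xi|^2\big)\ \ge\ \tfrac12\|\delta'\nabla g\|^2-Ce.\tag{4.1}$$

For $j\in\{0,1,2\}$ put $\mathcal A_j=\mathcal A+j\delta'\partial_\xi$ and $G=(\lambda-\mathcal A_j)g$. Pairing $G$ with $-\mathcal Ag$ and using (4.1), we get

$$(\operatorname{Re}\lambda-2C)\,e+\|\mathcal Ag\|^2\le\|G\|\|\mathcal Ag\|.$$

Hence $e+\|\mathcal Ag\|^2\le\|G\|^2$ for $\operatorname{Re}\lambda$ large. A second use of (4.1) gives $\|\delta'\nabla g\|\le C\|G\|$.

By (2.2), $\delta+\delta'^2$ is bounded away from zero, so $\|\nabla g\|\le C\|G\|$. The equation then bounds $|\lambda|\|g\|$. Finally, $\delta g$ vanishes on the boundary and $\Delta(\delta g)=\mathcal Ag+\delta'g_\xi+\delta''g$. Regularity for the Dirichlet Laplacian gives

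$$|\lambda|\|g\|+\|\nabla g\|+\|\delta g\|_{H^2}\le C\|(\lambda-\mathcal A_j)g\|.\tag{4.2}$$

*Step 2: derivatives.* For $w\in H^\infty$ and $j+|\alpha|\le2$,

$$\partial_\xi^j\partial_y^\alpha\mathcal Aw=\mathcal A_j\partial_\xi^j\partial_y^\alpha w+j\delta'\Delta_y\partial_\xi^{j-1}\partial_y^\alpha w+R,\qquad\|R\|\le C\|w\|_{H^2}.$$

The middle term is controlled by the gradients of $\partial_\xi^{j-1}\partial_y^\beta w$ with $|\beta|=|\alpha|+1$. Apply (4.2) successively for $j=0,1,2$, and absorb $C\|w\|_{H^2}$ by taking $|\lambda|$ large. This proves the estimate for $w\in H^\infty$.

*Step 3: solvability.* Let $F\in H^\infty$ have bounded Fourier support in $y$. The Lax–Milgram lemma in $\{w:w,\sqrt\delta\,\nabla w\in L^2\}$ gives a solution of $(\lambda-\mathcal A)w=F$, with bounded Fourier support in $y$. Test functions need not vanish at $\xi=0$, so $\delta w_\xi$ has zero trace. With $G=\lambda w-\delta\Delta_yw-F$, it follows that

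$$w_\xi(\xi)=\frac{\xi}{\delta(\xi)}\int_0^1G(\tau\xi)\,d\tau.\tag{4.3}$$

The averaging operator is bounded on $H^j(-1,0)$, because $\int_0^1\tau^{j-1/2}d\tau<\infty$. So each use of (4.3) gains a derivative near the boundary. Together with interior regularity, this gives $w\in H^\infty$.

Such $F$ are dense, so Step 2 provides a right inverse satisfying the estimate. Injectivity on $\mathsf K^3$ follows by pairing the equation with $w$. ∎

**Remark 4.2.** Eigenfunctions are $H^\infty$ on each half-line. Indeed, by (2.2) the first eigenvalue equation reads $(\delta w')'=G$, where $G$ is a combination of $\delta w'$, $w$, $z$ and $z'$ with smooth coefficients. Since $w'\in L^2$, the function $\delta w'$ vanishes at $0$. Now iterate (4.3) together with the equation for $z$. The same argument applies when the right side is $H^\infty$ on each half-line.

### 4.2. The full operator

**Proposition 4.3.** *There is $\lambda_0>0$ such that $\lambda-\mathcal L:X_1\to X_0$ is invertible for $\operatorname{Re}\lambda\ge\lambda_0$, with*
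$$|\lambda|\|Z\|_0+\|Z\|_1\le C\|(\lambda-\mathcal L)Z\|_0.\tag{4.4}$$
*There is also $R$ with the following property. If $\operatorname{Re}\lambda\ge-1$, $k_1\ge0$ and $|\lambda|+k_1\ge R$, then the same holds on the subspace of functions with transverse frequencies $|k|\ge k_1$.*

*Proof.* The operator $\mathbf B\Delta:\mathsf K^2\to\mathsf K^0$ satisfies the analogue of (4.4). To see this, solve $(\lambda-\mathbf B\Delta)z=F$ in $\mathsf H^2$. Then apply the estimate from $\mathsf H^1$ to $\mathsf H^3$ to

$$(\lambda-\mathbf B\Delta)(\varrho z)=\varrho F-\mathbf B(2\varrho'z_\xi+\varrho''z).$$

Since $D_v(0,v)=0$, the operator $\mathcal Cz=\partial_\xi(\varphi'D_vz)+f_vz$ is bounded from $\mathsf K^2(\Sigma)$ to $\mathsf H^2(\Sigma_-)$. By Lemma 4.1, the triangular operator $(w,z)\mapsto(\mathcal Aw+\mathcal Cz,\mathbf B\Delta z)$ is invertible after subtracting $\lambda$, and it satisfies (4.4).

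In the rest of $\mathcal L$, the coefficient $\varphi'D_u+c$ of $w_\xi$ vanishes at $\xi=0$, by (2.2). This remainder is therefore bounded from $\mathsf K^2\times\mathsf K^1$ to $X_0$. By (1.4), its norm on $Z$ is at most

$$C\|Z\|_X\le C|\lambda|^{-1/2}\big(|\lambda|\|Z\|_0+\|Z\|_1\big).$$

A Neumann series proves the first assertion.

For the second, note that $\|\nabla_yZ\|_0\le C\|Z\|_1$. On the given subspace, $(\lambda+\lambda_0+1-\mathcal L)^{-1}$ therefore has norm at most $C/(|\lambda|+k_1)$ on $X_0$. Another Neumann series finishes the proof. ∎

**Lemma 4.4.** *If $\operatorname{Re}\lambda>\lambda_{\rm ess}$, then $\lambda-\mathcal L_k$ is Fredholm with index zero. In this half plane the spectrum of $\mathcal L_k$ consists of isolated eigenvalues of finite multiplicity.*

*Proof.* Here $d=1$. Since $\mathcal D$ is bounded on $X_0$, estimate (4.4) holds for $\mathcal L_k$ at some large real $\lambda_1$. Away from $\xi=0$ the two spaces are $H^4\times H^3$ and $H^2\times H^1$.

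By (3.4), the constant coefficient limits of $\lambda-\mathcal L_k$ at $\pm\infty$ are invertible from $H^2$ to $L^2$; only $z$ is present at $+\infty$. By elliptic regularity they are also invertible between the spaces just named.

Take a partition of unity $\chi_-+\chi_0+\chi_+=1$ with $\chi_\pm$ supported far out. Estimate $\chi_\pm Z$ by means of the limit operators, and $\chi_0Z$ by means of (4.4) at $\lambda_1$. This gives

$$\|Z\|_1\le C\Big(\|(\lambda-\mathcal L_k)Z\|_0+\|\chi_0Z\|_0+\sum_i\|[\mathcal L_k,\chi_i]Z\|_0\Big).$$

The last two terms involve compact operators from $X_1$ to $X_0$. Hence $\lambda-\mathcal L_k$ has closed range and finite-dimensional kernel. Its index is constant on the half plane [15, Ch. IV, §5] and vanishes at $\lambda_1$. The analytic Fredholm theorem gives the last assertion. ∎

### 4.3. The linear evolution

For $I_l=(l,l+1)$ write

$$[Z,\gamma]_l=\|Z\|_{\mathbb E(I_l)}+\|(\gamma_t,\nabla\gamma)\|_{L^2(I_l\times\Gamma)},\qquad[F]_l=\|F\|_{L^2(I_l;X_0)}.$$

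**Proposition 4.5.** *Suppose that the front is spectrally stable. There is a linear map $\mathcal S:(Z_0,F)\mapsto(Z,\gamma)$ solving*
$$(\partial_t-\mathcal L)(Z-\gamma\Phi)=F\quad(t>0),\qquad Z(0)=Z_0,\quad\gamma(0)=0,$$
*with the following bounds. In a channel, $\gamma$ is independent of $y$ and, for some $\omega>0$,*
$$\sum_{l\ge0}e^{2\omega l}[Z,\gamma]_l^2\le C\Big(\|Z_0\|_X^2+\sum_{l\ge0}e^{2\omega l}[F]_l^2\Big).\tag{4.5}$$
*In the whole space,*
$$\Big(\sum_{l\ge0}[Z,\gamma]_l^2\Big)^{1/2}+\sup_t\|\gamma(t)\|_{L^2}\le C\Big(\|Z_0\|_X+\sum_{l\ge0}[F]_l\Big),\tag{4.6}$$
*and $\gamma(t)\to0$ in $L^2(\Gamma)$ whenever the right side is finite.*

*Proof.* By Lemma 4.4 and (S2), zero is an isolated simple eigenvalue of $\mathcal L_0$. For $|k|\le k_0$, with $k_0\le1$ small, it continues to a real eigenvalue $\lambda(k)$. The corresponding projection is $\Phi_k\pi_k(\cdot)$, where $\Phi_k=\Phi+O(|k|^2)$ in $X_1$. Choose $k_0$ so that, in the whole space, $\lambda(k)\le-\kappa|k|^2/2$, and, in a channel, only $k=0$ occurs.

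Let $\Pi$ be the Fourier multiplier $\mathbf 1_{|k|<k_0}\Phi_k\pi_k$. On $\ker\Pi$, the operator $\lambda-\mathcal L$ is invertible with the bound (4.4) throughout a half plane $\operatorname{Re}\lambda\ge-\omega$, for some $\omega\in(0,1)$. For $|\lambda|+|k|$ large this is Proposition 4.3. On the remaining compact set it follows from (S1), (S2), Lemma 4.4 and continuity.

Solve $\mathcal Z_t=\mathcal L\mathcal Z+F$ with $\mathcal Z(0)=Z_0$. For $\mathcal Z^s=(1-\Pi)\mathcal Z$, remove the initial value by the trace theorem and take the Laplace transform, as in [8]. Plancherel's theorem gives

$$\|e^{\omega't}\mathcal Z^s\|_{\mathbb E(\mathbb R_+)}\le C\big(\|Z_0\|_X+\|e^{\omega't}F\|_{L^2(\mathbb R_+;X_0)}\big),\qquad 0\le\omega'\le\omega.$$

The other part is $\widehat{\Pi\mathcal Z}=\hat b\,\Phi_k$, where $\hat b_t=\lambda(k)\hat b+\pi_k\hat F$ for $|k|<k_0$. Define

$$\gamma=-b+e^{-t}b(0),\qquad Z=\mathcal Z+\gamma\Phi=\mathcal Z^s+\big(\hat b\,(\Phi_k-\Phi)\big)^\vee+e^{-t}b(0)\Phi .$$

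In a channel the middle term vanishes and $b_t=\pi_0\hat F$. This gives (4.5).

In the whole space, Duhamel's formula and Minkowski's inequality yield

$$\|b\|_{L^\infty L^2}+\|\nabla b\|_{L^2L^2}\le C\big(\|Z_0\|_0+\|F\|_{L^1X_0}\big).$$

Also $\|b_t\|_{L^2L^2}\le C(\|\nabla b\|_{L^2L^2}+\|F\|_{L^2X_0})$. Since $\Phi_k-\Phi=O(|k|^2)$, estimate (4.6) follows. Dominated convergence gives $b(t)\to0$ in $L^2$. ∎

## 5. Nonlinear estimates

**Lemma 5.1.** *If $[Z,\gamma]_l$ and $[\tilde Z,\tilde\gamma]_l$ are small, then*
$$[\mathcal N(Z,\gamma)-\mathcal N(\tilde Z,\tilde\gamma)]_l\le C\big([Z,\gamma]_l+[\tilde Z,\tilde\gamma]_l\big)\,[Z-\tilde Z,\gamma-\tilde\gamma]_l ,$$
*with constants independent of $l$.*

*Proof.* All time norms are taken on $I_l$.

*Products.* The space $H^N(\Gamma)$ is an algebra, and $\mathsf H^1\subset\mathsf L^\infty$ by the one-dimensional Sobolev embedding. So the $\mathsf K^1$ norm controls $g$ and $\varrho\nabla g$ in $\mathsf L^\infty$, as well as $\nabla g$ and $\varrho\nabla^2g$ in $\mathsf L^2$. The $\mathsf K^2$ norm also controls $\nabla g$ in $\mathsf L^\infty$. Leibniz's rule gives

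$$\begin{aligned}\|g\tilde g\|_{\mathsf K^j}&\le C\|g\|_{\mathsf K^1}\|\tilde g\|_{\mathsf K^j}\qquad(j=0,1),\\ \|g\tilde g\|_{\mathsf K^2}&\le C\big(\|g\|_{\mathsf K^1}\|\tilde g\|_{\mathsf K^2}+\|g\|_{\mathsf K^2}\|\tilde g\|_{\mathsf K^1}\big).\end{aligned}\tag{5.1}$$

In the second line, the critical products $\nabla g\nabla\tilde g$ and $\varrho\nabla^2g\,\nabla\tilde g$ are estimated in $\mathsf L^2\cdot\mathsf L^\infty$. Thus $\mathbb M=L^\infty\mathsf K^1\cap L^2\mathsf K^2$ is a Banach algebra.

*Compositions.* Let $G(\xi,m)$ be smooth, with bounded derivatives for small $m$, and let $m$ be small in $\mathbb M$. By Moser's inequality in $y$, the derivatives of $G$ evaluated at $m$ are multipliers of $\mathsf L^2$ and $\mathsf L^\infty$. The chain rule then gives

$$\|G(\xi,m)-G(\xi,0)\|_{\mathbb M}\le C\|m\|_{\mathbb M}.$$

The only new product is $(\varrho\nabla m)(\nabla m)(\nabla m)$, which is estimated in $\mathsf L^\infty\cdot\mathsf L^2\cdot\mathsf L^\infty$. By Taylor's formula with integral remainder, the nonlinear part $\tilde G$ of $G$ satisfies

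$$\|\tilde G(m)-\tilde G(\tilde m)\|_{\mathbb M}\le C(\|m\|_{\mathbb M}+\|\tilde m\|_{\mathbb M})\|m-\tilde m\|_{\mathbb M}.\tag{5.2}$$

*The unknowns.* By (1.4) and (2.3), $[Z,\gamma]_l$ controls

- $w$, $\nabla w$, $\nabla\zeta$ and $q$ in $\mathbb M$;
- $w_t$ and $\zeta_t$ in $L^2\mathsf H^2$, and $q_t$ in $L^2\mathsf K^0$;
- $\nabla\gamma$ in $L^\infty H^j(\Gamma)$ and $\gamma_t$ in $L^2H^j(\Gamma)$, for every $j$.

For $q$ we used that $\psi'$ is $C^1$ and piecewise smooth, hence a multiplier of $\mathsf K^j$ for $j\le2$. For $\gamma$ we used its bounded Fourier support.

The derivatives of $\gamma$ do not decay in $\xi$, but they act as multipliers. They enter (3.1) polynomially, and always multiply a derivative of $U$ or $V$. Such a derivative is the sum of a controlled function and an exponentially decaying one.

*First equation.* Since $p$ vanishes near $\xi=0$, the quotient $D(U,V)/\varrho$ is a smooth function of $(\xi,w,q)$. The flux is therefore $\varrho\,\mathbf G$, where $\mathbf G$ is a smooth function of $(\xi,w,\nabla w,q)$ and a polynomial in $\nabla\gamma$. The map $\mathbf G\mapsto\nabla\cdot(\varrho\mathbf G)$ is bounded from $\mathsf K^2$ to $\mathsf H^2$. So (5.2) handles the flux, and it also handles $Jf(U,V)$.

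The remaining nonlinear terms are $\zeta_\xi p_t$ and $\eta_tp_\xi$. They are supported in $\xi\le-r$. There $\nabla w\in L^\infty\mathsf H^2$, and $\mathsf H^2$ is an algebra, so they satisfy the required bilinear bound in $L^2\mathsf H^2$.

*Second equation.* We have $\nabla\zeta\in L^\infty\mathsf K^1$ and $\nabla q\in L^2\mathsf K^1$. By (5.1) and (5.2), the nonlinear part of $\mathbf A\nabla V$ is estimated in $L^2\mathsf K^1$, so its divergence is estimated in $L^2\mathsf K^0$.

The terms $\zeta_\xi q_t$ and $\zeta_tq_\xi$ lie in $L^\infty\mathsf K^1\cdot L^2\mathsf K^0$ and $L^2\mathsf K^1\cdot L^\infty\mathsf K^0$, respectively, and $\gamma_tq_\xi$ is treated like the latter. Finally, (5.2) applies to $Jh(U,V)$ on each side of $\xi=0$. This suffices, because $\mathsf K^0$ imposes no matching condition. ∎

**Lemma 5.2 (uniqueness).** *A solution given by (2.4), with $[Z,\gamma]_l$ small on each unit interval, is the only solution with its initial state.*

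*Proof.* Call it $(u_2,v_2)$, and let $(u_1,v_1)$ be another solution on a bounded time interval. Since $\nabla w$ and $\varrho\nabla^2w$ are bounded, so are $\nabla u_2$ and $\nabla\cdot(u_2\nabla u_2)$. The heat kernel gives $|\nabla v_i|\le Ct^{-1/2}$.

Put $e=u_1-u_2$, $\tilde v=v_1-v_2$ and

$$E=\int_{u_2}^{u_1}D(\sigma,v_1)\,d\sigma,\qquad\mathbf b=\Big(\int_{u_2}^{u_1}D_v(\sigma,v_1)\,d\sigma\Big)\nabla v_1 .$$

Then $\operatorname{sgn}E=\operatorname{sgn}e$, $|E|\le C|e|$ and $|\mathbf b|\le Ct^{-1/2}|E|$. Moreover $e_t=\nabla\cdot(\nabla E-\mathbf b)+G$, where

$$G=\nabla\cdot\big[(a(u_2,v_1)-a(u_2,v_2))\,u_2\nabla u_2\big]+f(u_1,v_1)-f(u_2,v_2).$$

Thus $|G|\le C(|e|+t^{-1/2}|\tilde v|+|\nabla\tilde v|)$.

Multiply the equation by a Lipschitz approximation of $\operatorname{sgn}E$ at scale $\epsilon$. The term in which $\mathbf b$ meets the derivative of this approximation is bounded by $Ct^{-1/2}|\nabla E|\mathbf 1_{0<|E|<\epsilon}$, so it vanishes in the limit. We obtain Kato's inequality

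$$\partial_t|e|\le\Delta|E|-\nabla\cdot(\mathbf b\operatorname{sgn}e)+|G|.$$

Test it with a smooth exponentially decaying weight $\theta>0$ satisfying $|\nabla\theta|+|\Delta\theta|\le C\theta$. Let $m(t)=\sup_{t'\le t}\int(|e|+|\tilde v|)\theta$. Duhamel's formula gives

$$\int|\tilde v|\theta\le C\int_0^tm,\qquad\int|\nabla\tilde v|\theta\le Cm(t).$$

Hence $m(t)\le C\int_0^t\tau^{-1/2}m(\tau)\,d\tau$, and $m\equiv0$. ∎

## 6. Nonlinear stability and instability

### 6.1. Proof of Theorem 1.1

We solve $F=\mathcal N(\mathcal S(Z_0,F))$. For $F$, use the norm that appears on the right side of (4.5) in a channel, and of (4.6) in the whole space.

Consider the ball of radius $\|Z_0\|_X$. By Proposition 4.5 and Lemma 5.1, the map $F\mapsto\mathcal N(\mathcal S(Z_0,F))$ has size $O(\|Z_0\|_X^2)$ and Lipschitz constant $O(\|Z_0\|_X)$ on this ball. In the whole space this uses the Cauchy–Schwarz inequality in $l$: a product of two square summable sequences is summable.

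For small $\|Z_0\|_X$ there is therefore a fixed point. It gives a global solution of (3.3), and hence of (1.1). This solution is unique by Lemma 5.2.

We have $\sup_{I_l}\|Z\|_X\le C[Z,\gamma]_l$. In a channel, (4.5) gives the decay of $Z$, and also the convergence of $\gamma$, because $e^{\omega t}\gamma_t\in L^2$. In the whole space $[Z,\gamma]_l\to0$, and Proposition 4.5 gives the assertions about $\gamma$.

The last statement follows from (2.4). The profiles are Lipschitz, $\|Z\|_X$ controls $p$, $q$, $\zeta$ and $\nabla\zeta$ uniformly, and $\gamma$ has bounded Fourier support. ∎

### 6.2. Proof of Theorem 1.2

Let $\mu=\operatorname{Re}\lambda$, and let $\Psi$ be an eigenfunction, taken real if $\lambda$ is real. Put $Z^0=\operatorname{Re}(e^{\lambda t+ik\cdot y}\Psi)$.

By Proposition 4.3 and Lemma 4.4, $\mathcal L$ has only finitely many spectral points with real part at least $\mu$. Choose $\omega\in(\mu,2\mu)$ so that the line with real part $\omega$ avoids them. Estimate (4.4) holds along this line. By Plancherel's theorem, $\partial_t-\mathcal L$ has a bounded inverse

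$$\mathcal G:e^{\omega t}L^2(\mathbb R;X_0)\to e^{\omega t}\mathbb E(\mathbb R).$$

For a large integer $T$, consider the map

$$Z^1\mapsto\mathcal G\big(\mathbf 1_{t<-T}\,\mathcal N(Z^0+Z^1,0)\big)\big|_{t<-T}$$

on the unit ball of $e^{\omega t}\mathbb E(-\infty,-T)$. On this ball $[Z^0+Z^1,0]_l\le Ce^{\mu l}$. By Lemma 5.1, the map has size $O(e^{-(2\mu-\omega)T})$ and Lipschitz constant $O(e^{-\mu T})$.

Its fixed point gives a solution $Z=Z^0+O(e^{\omega t})$ of (3.3) for $t\le-T$, with $\gamma=0$. This solution is not identically zero, and it tends to zero in $X$ as $t\to-\infty$.

Suppose that the corresponding state were a translate of the front for every $t\le-T$. By the equation the shift would be constant, and it would vanish because $Z\to0$. Section 2.2 would then give $Z\equiv0$, which is false.

So at some time $t_0$ the state lies at a distance $\epsilon_1>0$ from the translates, which form a closed set in $L^\infty$. The data $Z(t)$, with $t\to-\infty$, prove the theorem. ∎

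## 7. Spectral stability of monotone fronts and their perturbations

### 7.1. Cooperative systems

Number the components $0,\dots,n$, with $0$ standing for $u$. Let $M_{ij}(\xi)$ be the Jacobian of $(f,h)$ along the front, with the entries involving the index $0$ set to zero for $\xi>0$.

**Assumption 7.1.**

- $D=D(u)$, $\mathbf B$ is diagonal, and $\lambda_{\rm ess}<0$.
- $\varphi'<0$ on $(-\infty,0]$, and each $\psi_i'<0$ on $\mathbb R$.
- $M_{ij}\ge0$ for $i\ne j$.
- Each index $i$ is joined to $0$ by a chain $i=i_0,\dots,i_m=0$ with $M_{i_li_{l+1}}\not\equiv0$.

Two-species competition is brought to this form by replacing $v$ with $-v$. The argument below adapts the non-degenerate theory of [25]. It uses the division by the translation mode that also underlies the energy estimate of [17].

*Proof of Theorem 1.3(1).* Let $\Phi^+=-\Phi>0$ and write $Z_i=g_i\Phi_i^+$. Since $\mathcal L_0\Phi=0$, we have $(\mathcal L_0Z)_i=\Phi_i^+(\mathcal Qg)_i$, where

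$$(\mathcal Qg)_i=d_ig_i''+\beta_ig_i'+\sum_{j\ne i}c_{ij}(g_j-g_i).$$

Here $d_0=\delta$, $d_i=B_{ii}$ for $i\ge1$, and $c_{ij}=M_{ij}\Phi_j/\Phi_i\ge0$. The $\beta_i$ are locally bounded, and $\beta_0=2(\delta\varphi')'/\varphi'+c$ satisfies $\beta_0(0)=\delta'(0)$. We use two maximum principles.

**(a) The tails.** The matrices $\mathbf M_\pm$ are stable and have nonnegative off-diagonal entries. So there are positive vectors $\mathbf e_\pm$ with $\mathbf M_\pm\mathbf e_\pm<0$. Fix $R$ such that $\mathcal L_0\mathbf e_\pm<0$ for $\pm\xi\ge R$.

Suppose that $Y$ tends to zero at infinity, that $Y\le0$ at $\pm R$, and that $(\mathcal L_0Y)_i\ge0$ wherever $|\xi|>R$ and $Y_i>0$. Then $Y\le0$ for $|\xi|\ge R$. Otherwise, at a positive maximum of $Y_i/e_{\pm,i}$ over $i$ and $\xi$, we would have $(\mathcal L_0Y)_i<0$.

**(b) The strong principle.** Suppose that $G_j\le m$ for all $j$, that $(\mathcal QG)_i\ge0$, and that $G_i$ attains the value $m$. Then $G_i\equiv m$, $(\mathcal QG)_i=0$, and $G_j=m$ wherever $c_{ij}>0$.

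Indeed, $E=m-G_i\ge0$ satisfies $d_iE''+\beta_iE'\le CE$ locally. The usual strong maximum principle applies unless $i=0$ and the zero of $E$ is at $\xi=0$. In that case $(\beta_0-\delta')/\delta$ is smooth, so $\delta E''+\beta_0E'=\nu^{-1}(\nu\delta E')'$ for a smooth $\nu>0$. Integrating over $(\xi,0)$ gives $-E'(\xi)\le C\max_{[\xi,0]}E$. Hence $E$ vanishes near $0$, and we are back in the interior case.

**Eigenvalues.** Let $\mathcal L_kZ=\lambda Z$ with $Z\neq0$ and $\operatorname{Re}\lambda\ge0$. Let $m$ be the maximum of the $|g_i|$ on $|\xi|\le R$. Wherever $Z_i\ne0$ we have $(\mathcal L_0|Z|)_i\ge0$, with moduli taken componentwise. Applying (a) to $|Z|-m\Phi^+$ shows that $|g_i|\le m$ everywhere, so $m>0$. Moreover,

$$(\mathcal Q|g|^2)_i=2(\operatorname{Re}\lambda+d_i|k|^2)|g_i|^2+2d_i|g_i'|^2+\sum_{j\ne i}c_{ij}|g_j-g_i|^2\ge0 .$$

Apply (b) along a chain ending at $0$. We find that $|g_0|\equiv m$ and that the right side vanishes for $i=0$. Therefore $k=0$, $g_0$ is constant, and $c_{0j}(g_j-g_0)=0$. The equation for $g_0$ now gives $\lambda=0$.

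The function $Z-g_0\Phi^+$ lies in the kernel and has zero first component. By what was just proved, it vanishes. So the kernel is spanned by $\Phi$.

**Simplicity and (S3).** No real decaying $Z$, regular as in Remark 4.2, satisfies $\mathcal L_0Z>0$ almost everywhere in every component. For such a $Z$, let $m$ be the maximum of the $g_i$ on $|\xi|\le R$. Then (a) gives $g\le m$ everywhere, and (b) gives $(\mathcal Qg)_i=0$ for some $i$, a contradiction.

In particular $\mathcal L_0Z=\Phi^+$ has no solution, which completes (S2). First order perturbation theory gives $\kappa=\pi_0(\mathcal D\Phi)$, so $\mathcal L_0Z=\mathcal D\Phi^+-\kappa\Phi^+$ is solvable. If $\kappa\le0$, the right side would be positive almost everywhere. Hence $\kappa>0$. ∎

### 7.2. Proof of Theorem 1.3(2)

**Existence.** Take $d=1$ and use the coordinates of the unperturbed front. The perturbed system is (3.3) with $\mathcal N$ replaced by some $\mathcal N^\epsilon$. By the proof of Lemma 5.1, $\mathcal N^\epsilon-\mathcal N$ has size and Lipschitz constant $O(\epsilon)$ near the origin. Its value at the origin lies in $X_0$ because the end states remain equilibria.

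The map $(Z,c_1)\mapsto-\mathcal L_0Z-c_1\Phi$ is an isomorphism from $(X_1\cap\ker\pi_0)\times\mathbb R$ onto $X_0$. The contraction principle gives a time-independent $Z=O(\epsilon)$ and $c_1=O(\epsilon)$ with

$$-\mathcal L_0Z-c_1\Phi=\mathcal N^\epsilon(Z,c_1t).$$

This is a traveling wave of speed $c^\epsilon=c+c_1$. Translate its free boundary to $0$. Its profile $(\varphi^\epsilon,\psi^\epsilon)$ then converges to $(\varphi,\psi)$ in $C^1$, uniformly on each half-line.

**Regularity.** Near the edge, regard $P=(\varphi^\epsilon)'$ and $\psi^\epsilon$ as functions of $u=\varphi^\epsilon$. Integrating the profile equation gives

$$a^\epsilon(u,\psi^\epsilon)\,P(u)=-c^\epsilon-\frac1u\int_0^u\frac{f^\epsilon(\sigma,\psi^\epsilon(\sigma))}{P(\sigma)}\,d\sigma .$$

The integrand has the form $\sigma G(\sigma)$, and the map $G\mapsto u^{-1}\int_0^u\sigma G\,d\sigma$ is bounded from $C^j$ to $C^{j+1}$. Iterating this together with the equation for $\psi^\epsilon$ bounds all derivatives near the edge, uniformly in $\epsilon$. Elsewhere the profile equations are regular. By interpolation, all derivatives converge uniformly on each half-line.

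Condition (S1) persists by continuity. It makes the end states hyperbolic for the profile equations, so the convergence at infinity is exponential. Thus the new wave is a sharp front.

**Spectrum.** The spaces $X_j$ do not depend on the front, and the convergence of the coefficients gives $\mathcal L^\epsilon\to\mathcal L$ as bounded operators from $X_1$ to $X_0$. Proposition 4.3 therefore holds uniformly in $\epsilon$. It confines eigenvalues with $\operatorname{Re}\lambda\ge0$ to a fixed compact set of pairs $(\lambda,k)$.

On that set, continuity leaves only the simple eigenvalue $\lambda^\epsilon(k)$ near $(0,0)$. Translation invariance gives $\lambda^\epsilon(0)=0$. In the whole space, $\lambda^\epsilon(k)=-\kappa^\epsilon|k|^2+O(|k|^4)$ uniformly in $\epsilon$, with $\kappa^\epsilon\to\kappa>0$. This proves (S2) and (S3). ∎

### 7.3. The Nagumo front and system (1.3)

Let $f$ be bistable, with $f'(0),f'(1)<0$ and $\int_0^1Df>0$, and let $D$ be as in (1.3). Sánchez-Garduño and Maini [23] proved that the scalar equation has a decreasing front from $1$ to $0$, with a speed $c_*>0$, which reaches zero with slope $-c_*/D'(0)$.

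In the time variable $d\tau=d\xi/D(\varphi)$, this front connects the saddles $(1,0)$ and $(0,-c_*/D'(0))$ of the $(\varphi,\varphi')$ plane. The stable manifold theorem gives smoothness up to the edge, so Definition 2.1 holds. Since $\lambda_{\rm ess}=f'(1)<0$, Theorems 1.3(1) and 1.1 apply.

For (1.3) with $\epsilon=0$, add the bounded solution $\psi$ of $\psi''+c_*\psi'-\psi+\varphi=0$. It is the convolution of $\varphi$ with a positive, exponentially decaying kernel, so $\psi'<0$. Assumption 7.1 holds with $h_u=1$ and $\lambda_{\rm ess}=\max\{f'(1),-1\}$.

The end states $(1,1)$ and $(0,0)$ are equilibria for every $\epsilon$. Theorems 1.3(2) and 1.1 now give the nonlinearly stable front announced in the Introduction. For $\epsilon>0$ and $0<u<1$ we have $f_v<0<h_u$, so no change of signs makes this system cooperative.

## References

1. S. Alinhac, *Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels*, Comm. Partial Differential Equations 14 (1989).
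2. M. S. Baouendi and C. Goulaouic, *Régularité et théorie spectrale pour une classe d'opérateurs elliptiques dégénérés*, Arch. Rational Mech. Anal. 34 (1969).
3. Z. Biró, *Stability of travelling waves for degenerate reaction-diffusion equations of KPP-type*, Adv. Nonlinear Stud. 2 (2002).
4. C.-M. Brauner, J. Hulshof and A. Lunardi, *A general approach to stability in free boundary problems*, J. Differential Equations 164 (2000).
5. A.-L. Dalibard, G. Lopez-Ruiz and C. Perrin, *Traveling waves for the porous medium equation in the incompressible limit: asymptotic behavior and nonlinear stability*, Indiana Univ. Math. J. 73 (2024).
6. P. Daskalopoulos and R. Hamilton, *Regularity of the free boundary for the porous medium equation*, J. Amer. Math. Soc. 11 (1998).
7. B. de Rijk and J. van Winden, *Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations*, arXiv:2601.05832.
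8. L. de Simon, *Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine*, Rend. Sem. Mat. Univ. Padova 34 (1964).
9. Y. Du, A. Gárriz and F. Quirós, *Travelling-wave behaviour in doubly nonlinear reaction-diffusion equations*, arXiv:2009.12959.
10. Y. Du, F. Quirós and M. Zhou, *Logarithmic corrections in Fisher-KPP type porous medium equations*, J. Math. Pures Appl. 136 (2020).
11. R. Folino, C. A. Hernández Melo, L. F. López Ríos and R. G. Plaza, *Stability of stationary reaction diffusion-degenerate Nagumo fronts I: spectral analysis*, arXiv:2512.11721.
12. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
13. Y. Hosono, *Traveling wave solutions for some density dependent diffusion equations*, Japan J. Appl. Math. 3 (1986).
14. T. Kapitula, *Multidimensional stability of planar travelling waves*, Trans. Amer. Math. Soc. 349 (1997).
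15. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1980.
16. H. Koch, *Non-Euclidean Singular Integrals and the Porous Medium Equation*, Habilitation thesis, Heidelberg, 1999.
17. J. F. Leyva, L. F. López Ríos and R. G. Plaza, *Spectral stability of monotone traveling fronts for reaction diffusion-degenerate Nagumo equations*, arXiv:1909.07228.
18. J. F. Leyva and R. G. Plaza, *Spectral stability of traveling fronts for reaction diffusion-degenerate Fisher-KPP equations*, J. Dynam. Differential Equations 32 (2020).
19. J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.
20. L. Malaguti and E. Sovrano, *Wavefronts for a degenerate reaction-diffusion system with application to bacterial growth models*, arXiv:2407.10218.
21. J. Müller and W. van Saarloos, *Morphological instability and dynamics of fronts in bacterial growth models with nonlinear diffusion*, Phys. Rev. E 65 (2002), 061111.
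22. E. Muñoz-Hernández, E. Sovrano and V. Taddei, *Coupled reaction-diffusion equations with degenerate diffusivity: wavefront analysis*, arXiv:2311.05385.
23. F. Sánchez-Garduño and P. K. Maini, *Travelling wave phenomena in non-linear diffusion degenerate Nagumo equations*, J. Math. Biol. 35 (1997).
24. D. H. Sattinger, *On the stability of waves of nonlinear parabolic systems*, Adv. Math. 22 (1976).
25. A. I. Volpert, V. A. Volpert and V. A. Volpert, *Traveling Wave Solutions of Parabolic Systems*, Transl. Math. Monogr. 140, Amer. Math. Soc., 1994.
26. T. Xu, S. Ji, M. Mei and J. Yin, *Global stability of sharp traveling waves for combustion model with degenerate diffusion*, J. Dynam. Differential Equations (2024), doi:10.1007/s10884-024-10401-7.
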